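\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem*{THM}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\RST}{\mathtt{RST}}
\newcommand{\spr}[1]{\widetilde{\cn}_{#1}}
\newcommand{\espr}[1]{\widetilde{\cm}_{#1}}
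\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Paving Extended Springer Fibers]{A Short Proof of the Paving Theorem for Extended Springer Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt \baselineskip=14pt

\begin{abstract}
Graham, Precup and Russell proved that the fibers of the extended Springer resolution for $SL_n(\C)$ are paved by finite quotients of affine spaces. The cells are counted by row-strict tableaux and their divisors, and the center permutes them cyclically. We give a short, self-contained proof that produces the same cells. A triangular recursion attaches a canonical basis to each flag in a Springer fiber, and the coordinates of the flag in its cell are the matrix entries of the nilpotent operator in this basis. The cells of the extended fiber are then obtained by adjoining $n$-th roots of the superdiagonal entries and taking one quotient.
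\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

Let $\cn$ be the variety of nilpotent elements in the Lie algebra of a simply connected complex semisimple group $G$. The fibers of the Springer resolution $\mu:\tilde{\cn}\to\cn$ carry representations of the Weyl group in their cohomology~\cite{Springer}, and for $G=SL_n(\C)$ much of their geometry can be read from tableaux. If $\mx$ has Jordan type $\lambda$, the fiber $\spr{\mx}=\mu^{-1}(\mx)$ has an affine paving~\cite{Spaltenstein}. The paving can be chosen to have one cell $\cc_\sigma$ for each row-strict tableau $\sigma$ of shape $\lambda$, of dimension equal to the number $|\sigma|$ of Springer inversions of $\sigma$~\cite{Tymoczko}.

Graham~\cite{Graham} introduced the extended Springer resolution
\[
\psi:\tilde{\cm}\xrightarrow{\ \tilde{\eta}\ }\tilde{\cn}\xrightarrow{\ \mu\ }\cn,
\]
in which $\tilde{\eta}$ is the quotient by an action of the center $Z$ of $G$. Graham, Precup and Russell connected this map with Lusztig's generalized Springer correspondence, first in type $A$~\cite{GPR-corr} and recently in all types~\cite{GPR-all}. In~\cite{GPR} they determined the structure of its fibers $\espr{\mx}=\psi^{-1}(\mx)$ for $G=SL_n(\C)$. Our purpose is to give a simpler proof of the main theorem of that paper. In the statement, $d_\sigma$ is the maximal divisor of $\sigma$: the largest $d$ such that the rows of $\sigma$ can be cut into pieces of length $d$, each filled with consecutive integers.

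\begin{THM}[Graham--Precup--Russell; see Theorem~\ref{thm.main} below]
Let $\mx\in\mathfrak{sl}_n(\C)$ be nilpotent of Jordan type $\lambda$. For each row-strict tableau $\sigma$ of shape $\lambda$, the variety $\tilde{\eta}^{-1}(\cc_\sigma)$ has $d_\sigma$ connected components. Each is a quotient of $\C^{|\sigma|}$ by a finite group, and $Z$ permutes them cyclically. As $\sigma$ varies, these components form an orbifold paving of $\espr{\mx}$.
\end{THM}

The proof in~\cite{GPR}, which is the only earlier one known to us, has two substantial inputs. The first is the parametrization of $\cc_\sigma$ by Ji and Precup~\cite{JP}. It is built by induction on $n$, over diagrams of composition shape, from a factorization of Schubert cells and a family of unipotent subgroups. The second is a study of certain subvarieties of the toric variety $\toric$ used to define $\tilde{\cm}$. These are identified one at a time by comparing two explicit rings of invariants, and are then counted by solving congruences~\cite[\S\S3.2--3.3]{GPR}. Two observations allow us to do without both inputs.

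First, Ji and Precup deduce from their construction a formula for the action of $\mx$ on a basis of each flag. We supplement this formula by one equation for each row of $\sigma$, and take the result as a \emph{definition}. The equations are triangular, so they can be solved for any values of the parameters, and one pass of column operations shows that every flag in $\cc_\sigma$ arises. The two conditions that define a Springer inversion are exactly the two constraints on the coefficients that survive these operations. No induction on $n$ and no auxiliary subgroups are needed.

Second, $\toric$ is a quotient $\C^{n-1}/H$ by a finite group. Rather than treat the relevant subvarieties of $\toric$ separately, we pull back their union. The result is an $H$-stable union of parallel affine spaces, and its quotient can be described without computing any invariants. The number of components and the action of $Z$ on them both come from a single quotient group of $Z$.

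We keep the framework of~\cite{GPR}. The plan of lifting the cells $\cc_\sigma$ by means of a section of $G\to G/B$, the cover $\C^{n-1}\to\toric$, and the sets $I,J,K$ and groups $H,H_J$ below all come from that paper. Our use of leading terms is a version of Tymoczko's use of pivots~\cite{Tymoczko}. However, we assume no result from these papers, not even the existence of a paving of $\spr{\mx}$. Besides linear algebra and the basic properties of tori and of quotients, we need only the Schubert decomposition of the flag variety.

The paper is arranged as follows. Section~\ref{sec.notation} contains the definitions, and Section~\ref{sec.toric} treats the toric variety. In Section~\ref{sec.paving} we parametrize the cells $\cc_\sigma$ and prove the theorem. Section~\ref{sec.poincare} records the resulting description of the cohomology.

\section{Background and notation}\label{sec.notation}

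Let $n\ge2$ and $[n]=\{1,\dots,n\}$. From now on $G=SL_n(\C)$. We write $B$, $T$ and $U$ for its subgroups of upper triangular, diagonal and upper unitriangular matrices, and $\fu$ for the Lie algebra of $U$. The simple roots are the characters $\alpha_i(\diag(s_1,\dots,s_n))=s_i/s_{i+1}$ of $T$. Let $\Omega\subset\C^*$ be the group of $n$-th roots of unity, with generator $\omega=\exp(2\pi\sqrt{-1}/n)$, so that $\uom=\omega\Id$ generates $Z$. As in~\cite{GPR}, fibers and inverse images are given their reduced structure.

\subsection{Springer fibers and extended Springer fibers}

The Springer resolution is the map from $\tilde{\cn}=G\times^B\fu$ to $\cn$ given by $\mu([g,\my])=g\my g^{-1}$. We say that a basis $v_1,\dots,v_n$ of $\C^n$ \emph{spans} the flag $F_\bullet$ with $F_i=\langle v_1,\dots,v_i\rangle$, and we identify $gB\in G/B$ with the flag spanned by the columns of $g$. Projection to $G/B$ then gives an identification
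\[
\spr{\mx}=\{F_\bullet\mid \mx F_i\subseteq F_{i-1}\text{ for all }i\in[n]\}.
\]

Let $\toric$ be the affine toric variety whose coordinate ring is spanned by those characters of $T$ that are nonnegative real combinations of the simple roots. The group $B$ acts on $\toric$ through $B/U=T$. Put $\toric_{ad}=\C^{n-1}$, let $\pi:\toric\to\toric_{ad}$ be the map $(\alpha_1,\dots,\alpha_{n-1})$, and let $p:\fu\to\toric_{ad}$ send a matrix to its superdiagonal. Following~\cite{Graham}, set
\[
\tilde{\fu}=\{(\xi,\my)\in\toric\times\fu\mid\pi(\xi)=p(\my)\},\qquad \tilde{\cm}=G\times^B\tilde{\fu}.
\]
The map $\tilde{\eta}:\tilde{\cm}\to\tilde{\cn}$ forgets $\xi$, and $\psi=\mu\circ\tilde{\eta}$. Both maps are $G$-equivariant, and an element $c\in Z$ sends $[g,(\xi,\my)]$ to $[g,(c\xi,\my)]$. Conjugate matrices therefore have $Z$-equivariantly isomorphic fibers, and it is enough to study one matrix of each Jordan type.

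\subsection{Pavings}\label{ss.pavings}

An \emph{orbifold paving} of a variety is a finite filtration by closed subvarieties whose successive differences are finite disjoint unions of \emph{cells}, each isomorphic to the quotient of an affine space by a finite group.

The $U$-orbits in $G/B$ are the Schubert cells, and we use three standard facts about them (see~\cite[Chapter~10]{Fulton}). Each contains exactly one flag spanned by a reordering of the standard basis $e_1,\dots,e_n$. The orbit map from $U$ to the cell, based at this flag, has a regular section, given by reduced echelon form. Finally, if the cells are listed in order of increasing dimension, the union of any initial segment of the list is closed.

\section{The toric variety as a quotient}\label{sec.toric}

In this section we describe the inverse images under $\pi$ of certain affine subspaces of $\toric_{ad}$.

\subsection{Adjoining $n$-th roots}

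Let $\hat H=\Omega^{n-1}$ act on $\C^{n-1}$ coordinatewise, and let $H$ be the kernel of the surjective homomorphism
\[
\theta:\hat H\to Z,\qquad \theta(h)=(h_1h_2^2\cdots h_{n-1}^{n-1})^{-1}\Id.
\]

\begin{Lem}\label{lem.roots}
There is an isomorphism $\toric\cong\C^{n-1}/H$ under which $\pi$ is induced by $z\mapsto(z_1^n,\dots,z_{n-1}^n)$, and each $h\in\hat H$ acts as $\theta(h)\in Z$.
\end{Lem}

\begin{proof}
Extend $\theta$ to a homomorphism $\rho:(\C^*)^{n-1}\to T$ by
\[
\rho(z)=(z_1z_2^2\cdots z_{n-1}^{n-1})^{-1}\diag(z_1^n\cdots z_{n-1}^n,\ z_2^n\cdots z_{n-1}^n,\ \dots,\ z_{n-1}^n,\ 1).
\]
Then $\alpha_i(\rho(z))=z_i^n$. So the kernel of $\rho$ lies in $\hat H$ and equals $H$, and $\rho$ is surjective by dimension. The characters of $T$ are thus the $H$-invariant Laurent monomials $\prod z_i^{m_i}$. Such a monomial is the weight $\frac1n\sum m_i\alpha_i$, so it belongs to $\C[\toric]$ exactly when all $m_i\ge0$. Hence $\C[\toric]=\C[z_1,\dots,z_{n-1}]^H$. The other assertions hold because the quotient map $\C^{n-1}\to\toric$ extends $\rho$.
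\end{proof}

\subsection{Components and the center}

Given a decomposition $[n-1]=I\sqcup J\sqcup K$, set
\[
\cw_{ad}=\C^I\times\{1\}^J\times\{0\}^K\subseteq\toric_{ad}.
\]
Let $\hat H_J$ be the group of all $h\in\hat H$ with $h_j=1$ for $j\in J$, and let $H_J=H\cap\hat H_J$. These groups act coordinatewise on $\C^I$.

\begin{Prop}\label{prop.toric}
Let $d=\gcd([n]\setminus J)$. The connected components of $\pi^{-1}(\cw_{ad})$ can be labeled $\cw_r$, $r\in\Z_d$, so that $\uom\cdot\cw_r=\cw_{r+1}$. Each is isomorphic to $\C^I/H_J$, in such a way that $\pi$ raises the coordinates to the $n$-th power.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem.roots}, the inverse image of $\pi^{-1}(\cw_{ad})$ in $\C^{n-1}$ is the closed $\hat H$-stable subvariety
\[
Y=\C^I\times\Omega^J\times\{0\}^K.
\]
An $H$-invariant regular function on $Y$ extends to a polynomial, and hence, by averaging, to an $H$-invariant polynomial. Therefore $\pi^{-1}(\cw_{ad})=Y/H$.

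The connected components of $Y$ are copies of $\C^I$. The abelian group $\hat H$ permutes them transitively, with stabilizer $\hat H_J$. To give an $H$-invariant function on $Y$ is to give an $H_J$-invariant function on one component from each $H$-orbit. So $Y/H$ is a disjoint union of copies of $\C^I/H_J$, indexed $Z$-equivariantly by
\[
\hat H/H\hat H_J\cong Z/\theta(\hat H_J).
\]
The subgroup $\theta(\hat H_J)$ is generated by the $\uom^i$ with $i\in[n]\setminus J$. It is therefore $\langle\uom^d\rangle$, which has index $d$ in $Z$.
\end{proof}

\section{Affine and orbifold pavings}\label{sec.paving}

We fix a partition $\lambda$ of $n$ and draw its Young diagram with the longest row on top.

\subsection{Tableaux, inversions and divisors}

Order the boxes by declaring $b\prec b'$ if $b$ lies in a column to the left of $b'$, or lies below $b'$ in the same column. A \emph{tableau} $\sigma$ is a bijective filling of the boxes by $[n]$. We write $b_j$ for the box containing $j$, and $j^+$ for the entry immediately to the right of $j$. If $j$ ends its row, we put $j^+=n+1$. The tableau is \emph{row-strict} if $j<j^+$ for all $j$, and $\RST(\lambda)$ is the set of row-strict tableaux.

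\begin{Def}\label{def.inv}
A \emph{Springer inversion} of $\sigma\in\RST(\lambda)$ is a pair $(i,j)$ with
\[
j<i<j^+\qquad\text{and}\qquad b_i\prec b_j.
\]
We write $\inv(\sigma)$ for the set of these pairs and $|\sigma|$ for their number. The coordinates of $\C^{|\sigma|}$ are denoted $t_{ij}$, for $(i,j)\in\inv(\sigma)$.
\end{Def}

Each $\sigma\in\RST(\lambda)$ determines a decomposition $[n-1]=I\sqcup J\sqcup K$, as follows. Write $\ell(r)$ for the entry immediately to the left of $r$, when there is one. Then $i\in J$ if $\ell(i+1)=i$, and $i\in I$ if $(i,\ell(i+1))\in\inv(\sigma)$. The remaining $i$ form $K$; they include those for which $i+1$ is in the first column.

\begin{Def}
A positive integer $d$ is a \emph{divisor} of $\sigma\in\RST(\lambda)$ if the rows of $\sigma$ can be cut into pieces of length $d$, each filled with consecutive integers. The largest divisor is denoted $d_\sigma$.
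\end{Def}

The pieces can only be $\{1,\dots,d\}$, $\{d+1,\dots,2d\}$, and so on. Thus $d$ is a divisor exactly when $d$ divides $n$ and $J$ contains every $i\in[n-1]$ that $d$ does not divide. Consequently
\begin{equation}\label{e.gcd}
d_\sigma=\gcd([n]\setminus J).
\end{equation}

\subsection{Coordinates on the Springer fiber}

Identify the boxes, taken in increasing order, with the standard basis vectors $e_1,\dots,e_n$. Let $\mx$ be the operator that kills the boxes of the first column and moves every other box one step to the left. It has Jordan type $\lambda$.

We say that a vector $v$ has \emph{leading box} $b$ if $v-b$ is a linear combination of boxes $b'\prec b$. For a tableau $\sigma$, a \emph{$\sigma$-basis} is a sequence $v_1,\dots,v_n$ in which each $v_j$ has leading box $b_j$. Equivalently, there is a $u\in U$ with $v_j=ub_j$ for all $j$. The flags spanned by $\sigma$-bases therefore form a Schubert cell $X_\sigma$, and every Schubert cell arises from exactly one tableau. Put
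\[
\cc_\sigma=X_\sigma\cap\spr{\mx}.
\]

\begin{Lem}\label{lem.leading}
Suppose that $v$ has leading box $b_j$.
\begin{enumerate}
\item If $b_j$ is in the first column, then $\mx v=0$. Otherwise $\mx v$ has leading box $\mx b_j$.
\item For any $\sigma$-basis $v_1,\dots,v_n$ we have $v=v_j+\sum_{b_i\prec b_j}c_iv_i$, where the $c_i$ are polynomials in the entries of $v,v_1,\dots,v_n$.
\end{enumerate}
\end{Lem}

\begin{proof}
The boxes of the first column precede all others, and moving two other boxes one step to the left does not change their order. This gives (1). For (2), write $v_i=ub_i$ with $u\in U$. The vector $u^{-1}v$ also has leading box $b_j$; expand it in terms of boxes and apply $u$.
\end{proof}

For any sequence of vectors $v_1,\dots,v_n$, set
\[
v_j'=\begin{cases}\mx v_{j^+}&\text{if }j^+\le n,\\ b_j&\text{if }j^+=n+1.\end{cases}
\]
For $\sigma\in\RST(\lambda)$ and $t\in\C^{|\sigma|}$ we consider the equations
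\begin{equation}\label{e.rec}
v_j'=v_j+\sum_{i:\,(i,j)\in\inv(\sigma)}t_{ij}\,v_i\qquad(j\in[n]).
\end{equation}

\begin{Prop}\label{prop.cell}
If $\sigma$ is not row-strict, then $\cc_\sigma$ is empty. If $\sigma$ is row-strict, then \eqref{e.rec} has a unique solution $v_1(t),\dots,v_n(t)$, which is a $\sigma$-basis depending polynomially on $t$. Sending $t$ to the flag spanned by this basis is an isomorphism $\C^{|\sigma|}\to\cc_\sigma$.
\end{Prop}

\begin{proof}
Let $\sigma$ be row-strict. The $j$-th equation expresses $v_j$ in terms of $v_{j+1},\dots,v_n$, so there is a unique solution, and it is polynomial in $t$. By descending induction, $v_j$ has leading box $b_j$: indeed $v'_j$ has this leading box by Lemma~\ref{lem.leading}(1), and the $v_i$ in the sum have smaller ones. If $r$ is in the first column, then $\mx v_r=0$. Otherwise $r=j^+$ for some $j$, and $\mx v_r=v_j'$ lies in $\langle v_1,\dots,v_{r-1}\rangle$ by~\eqref{e.rec}. Thus the solution spans a flag $F_\bullet\in\cc_\sigma$.

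This flag determines $v_n,\dots,v_1$ in turn, because \eqref{e.rec} says that $v_j$ is the projection of $v_j'$ to $F_j$ along $\langle v_{j+1},\dots,v_n\rangle$. It therefore determines $t$, and we have an injective morphism $\C^{|\sigma|}\to\cc_\sigma$.

Now let $\sigma$ be any tableau, and let $v_1,\dots,v_n$ be any $\sigma$-basis spanning a flag $F_\bullet\in\cc_\sigma$. The vector $v_j'$ has leading box $b_j$ and lies in $F_{j^+-1}$. By Lemma~\ref{lem.leading}(2), it follows that $j<j^+$ and
\begin{equation}\label{e.expand}
v_j'=\Big(v_j+\sum_{\substack{i<j\\ b_i\prec b_j}}c_iv_i\Big)+\sum_{\substack{j<i<j^+\\ b_i\prec b_j}}c_iv_i.
\end{equation}
In particular $\sigma$ is row-strict. The last sum runs over the inversions $(i,j)$. Replacing $v_j$ by the vector in parentheses therefore gives a $\sigma$-basis that spans $F_\bullet$ and satisfies the $j$-th equation of~\eqref{e.rec}, with $t_{ij}=c_i$. The equations of larger index do not involve $v_j$. So if we make this replacement for $j=n,n-1,\dots,1$, we arrive at a solution of~\eqref{e.rec} that spans $F_\bullet$.

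Each replacement is polynomial, and by Section~\ref{ss.pavings} the initial basis can be chosen to depend regularly on $F_\bullet$. Our injective morphism thus has a regular right inverse, so it is an isomorphism.
\end{proof}

Let $a(t)\in\C^{n-1}$ be the superdiagonal of the matrix of $\mx$ in the basis $v_1(t),\dots,v_n(t)$. Thus $a_i(t)$ is the coefficient of $v_i$ in $\mx v_{i+1}$. This vector is zero if $i+1$ is in the first column, and is otherwise given by~\eqref{e.rec} with $j=\ell(i+1)$. Hence
\begin{equation}\label{e.super}
a_i(t)=\begin{cases}t_{i,\ell(i+1)}&\text{if }i\in I,\\ 1&\text{if }i\in J,\\ 0&\text{if }i\in K.\end{cases}
\end{equation}

\begin{Rem}
For $j^+\le n$, equation~\eqref{e.rec} is, up to the signs of the coordinates, the identity that Ji and Precup establish for their parametrization~\cite[Lemma~4.6, Proposition~5.6]{JP}. Formula~\eqref{e.super} is read off from that identity in~\cite[Proposition~4.10]{GPR}. The point of Proposition~\ref{prop.cell} is that, together with the equations for $j^+=n+1$, the identity constructs the parametrization by itself.
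\end{Rem}

\begin{example}\label{ex.cell}
Let $\lambda=[4\ 2]$. The boxes and a tableau $\sigma$ are shown below.
\[
\ytableausetup{centertableaux}
\begin{ytableau} e_2&e_4&e_5&e_6\\ e_1&e_3\end{ytableau}
\qquad\qquad
\sigma=\begin{ytableau}1&2&4&6\\3&5\end{ytableau}
\]
Here $\inv(\sigma)=\{(3,2),(5,4)\}$, and solving~\eqref{e.rec} gives
\begin{align*}
v_6&=e_6,& v_5&=e_3,& v_4&=e_5-t_{54}e_3,\\
v_3&=e_1,& v_2&=e_4-(t_{54}+t_{32})e_1,& v_1&=e_2.
\end{align*}
We have $I=\{3,5\}$, $J=\{1\}$, $K=\{2,4\}$, and $a(t)=(1,0,t_{32},0,t_{54})$.
\end{example}

\subsection{The cells of the extended Springer fiber}

It remains to combine Propositions~\ref{prop.toric} and~\ref{prop.cell}. The result is~\cite[Theorem~4.12]{GPR}.

\begin{Thm}\label{thm.main}
Let $\mx$ be the matrix of Jordan type $\lambda$ defined above. For $\sigma\in\RST(\lambda)$, let $I\sqcup J\sqcup K$ be the associated decomposition of $[n-1]$.
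\begin{enumerate}
\item The variety $\tilde{\eta}^{-1}(\cc_\sigma)$ has $d_\sigma$ connected components $\tilde{\cc}_{\sigma,r}$, $r\in\Z_{d_\sigma}$. There are isomorphisms
\[
\tilde{\cc}_{\sigma,r}\cong(\C^I/H_J)\times\C^{|\sigma|-|I|}=\C^{|\sigma|}/H_J
\]
under which the map $\tilde{\eta}$ to $\cc_\sigma\cong\C^I\times\C^{|\sigma|-|I|}$ raises the coordinates of $\C^I$ to the $n$-th power and preserves the others.
\item The $\tilde{\cc}_{\sigma,r}$, for all $\sigma$ and $r$, form an orbifold paving of $\espr{\mx}$.
\item The components can be numbered so that $\uom\cdot\tilde{\cc}_{\sigma,r}=\tilde{\cc}_{\sigma,r+1}$.
\end{enumerate}
\end{Thm}

\begin{proof}
All $\sigma$-bases have the same determinant. So a fixed scalar multiple $g(t)$ of the matrix with columns $v_1(t),\dots,v_n(t)$ lies in $G$. By Proposition~\ref{prop.cell}, $g$ is a section of $G\to G/B$ over $\cc_\sigma$, and hence trivializes the bundle $G\times^B\tilde{\fu}$ over $\cc_\sigma$. A point $[g(t),(\xi,\my)]$ lies in $\espr{\mx}$ exactly when $\my=g(t)^{-1}\mx g(t)$, and this matrix has superdiagonal $a(t)$. Therefore
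\[
\tilde{\eta}^{-1}(\cc_\sigma)\cong\{(\xi,t)\in\toric\times\C^{|\sigma|}\mid\pi(\xi)=a(t)\},
\]
where $Z$ acts on $\xi$ and $\tilde{\eta}$ is the projection to $t$. By~\eqref{e.super}, the equation $\pi(\xi)=a(t)$ says that $\pi(\xi)\in\cw_{ad}$, and that $t_{i,\ell(i+1)}=\pi(\xi)_i$ for $i\in I$. Eliminating these $|I|$ distinct coordinates of $t$ gives a $Z$-equivariant isomorphism
\[
\tilde{\eta}^{-1}(\cc_\sigma)\cong\pi^{-1}(\cw_{ad})\times\C^{|\sigma|-|I|}.
\]
Parts (1) and (3) now follow from Proposition~\ref{prop.toric} and~\eqref{e.gcd}.

For (2), filter $G/B$ by closed subvarieties, adding one Schubert cell at a time, and take inverse images in $\espr{\mx}$. By Proposition~\ref{prop.cell}, the nonempty successive differences are the varieties $\tilde{\eta}^{-1}(\cc_\sigma)$ with $\sigma\in\RST(\lambda)$, and these are described by~(1).
\end{proof}

\begin{Rem}
The matrix $\mx$, the cells $\cc_\sigma$ and the groups $H_J$ agree with those in~\cite{GPR}. In both papers the lifted cells are the connected components of the $\tilde{\eta}^{-1}(\cc_\sigma)$, so the two pavings have the same cells, up to the numbering by $r$.
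\end{Rem}

\begin{example}
For the tableau of Example~\ref{ex.cell} we have $d_\sigma=1$. The group $H_J$ acts on $\C^I$ through the pairs $(h_3,h_5)$ of sixth roots of unity with $h_3^3h_5^3=1$. The invariants are generated by $z_3^6$, $z_5^6$ and $z_3^3z_5^3$, so the unique cell over $\cc_\sigma$ is the singular quadric cone $s^2=t_{32}t_{54}$. In contrast, the tableau
\[
\begin{ytableau}1&2&5&6\\3&4\end{ytableau}
\]
has two inversions, $I=\{4\}$, and maximal divisor $2$. Its cell lifts to two copies of $\C^2$, which $\uom$ interchanges.
\end{example}

\section{Poincar\'e polynomials}\label{sec.poincare}

We close with the consequence of the paving that leads, in~\cite[\S5]{GPR}, to formulas for the stalks of Lusztig sheaves. Let $E_d$ be the complex permutation representation of $Z$ on $Z/\langle\uom^d\rangle$.

\begin{Cor}[{cf.~\cite[Proposition~5.9]{GPR}}]
The complex cohomology of $\espr{\mx}$ vanishes in odd degrees, and as representations of $Z$,
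\[
H^{2k}(\espr{\mx};\C)\cong\bigoplus_{\sigma\in\RST(\lambda),\ |\sigma|=k}E_{d_\sigma}.
\]
In particular, $\sum_k\dim H^{2k}(\espr{\mx};\C)\,q^k=\sum_{\sigma\in\RST(\lambda)}d_\sigma q^{|\sigma|}$.
\end{Cor}

\begin{proof}
The compactly supported cohomology of a cell is $H_c^*(\C^{|\sigma|};\C)^{H_J}$. It is spanned by the orientation class, in degree $2|\sigma|$, and $Z$ permutes these classes as it permutes the cells. The filtration of $\espr{\mx}$ is $Z$-stable, so its long exact sequences break into short exact sequences of representations of $Z$, which split. Finally, $\espr{\mx}$ is finite over the projective variety $\spr{\mx}$, so its ordinary and compactly supported cohomology agree.
\end{proof}

\end{document}
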